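\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ET}{\mathcal{E}_T}
\newcommand{\oX}{\overline{X}_\eps}
\newcommand{\BZ}{B^\theta_{p,p}(\overline Z,\nu)}
\newcommand{\Bb}{B^s_{p,p}(\partial Z,\pi)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[A short proof of well-posedness]{A short proof of well-posedness for reflected fractional $p$-Laplace-type Dirichlet problems in doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
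In this note we give a short proof of the theorem of Kline, Li and Shanmugalingam on existence, uniqueness, comparison and stability for nonlocal inhomogeneous Dirichlet problems on a doubling metric measure space with a codimensional boundary. The boundary data are extended by one integral formula, and an elementary $L^p$-bound for traces takes the place of potential theory. Existence, uniqueness and stability then follow, for all $p>1$ at once, from the convergence of every minimizing sequence.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a nonlinear metric analog of the problem
\[
(-\Delta_\Omega)^\theta u=G\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega,
\]
in which the boundary values are attained as traces. In the spirit of Caffarelli and Silvestre~\cite{CS}, the operator is a Dirichlet-to-Neumann map. Its form $\ET$, introduced in~\cite{CKKSS}, comes from the $p$-Laplacian on the uniformized hyperbolic filling $X_\eps$ of~\cite{BBS}; see Definition~\ref{def:ET}. Kline, Li and Shanmugalingam~\cite{KLS} proved that the Dirichlet problem for $\ET$ is well posed. Related well-posedness results are given in~\cite{CT} for the local $p$-Poisson equation in metric spaces, and in~\cite{Fo} for the Euclidean regional fractional $p$-Laplacian.

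The setting is that of~\cite{KLS}. Let $(Z,d)$ be a bounded metric space which is locally compact but not complete, and let $\nu$ be a doubling measure on $Z$. We write $\overline Z$ for the completion, put $\partial Z=\overline Z\setminus Z$, and set $\nu(\partial Z)=0$. The boundary carries a Radon measure $\pi$ that is \emph{$\sigma$-codimensional} for some $\sigma>0$, meaning that
\begin{equation}\label{eq:codim0}
\pi(B(\xi,r))\simeq r^{-\sigma}\nu(B(\xi,r))\qquad\text{for }\xi\in\partial Z,\ 0<r<2\diam Z.
\end{equation}
We fix $\max\{1,\sigma\}<p<\infty$ and $\sigma/p<\theta<1$, and write $p'=p/(p-1)$ and $s=\theta-\sigma/p\in(0,1)$. The trace from the filling to $\overline Z$ is denoted $T_X$. The following is all that we need to know about $\partial Z$.

\begin{thm}\label{thm:trace}
In the above setting the following hold.
\begin{itemize}
\item[(i)] There is a bounded linear operator $T_Z:\BZ\to L^p(\partial Z,\pi)$ such that, for each $u$,
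\begin{equation}\label{eq:TZ}
\lim_{r\to0^+}\fint_{B(\xi,r)}|u-T_Zu(\xi)|\,d\nu=0\qquad\text{for $\pi$-a.e.\ }\xi\in\partial Z.
\end{equation}
\item[(ii)] With $\delta(x)=\dist(x,\partial Z)$ and $k(x,\xi)=(2\delta(x)-d(x,\xi))_+$, the formula
\begin{equation}\label{eq:E}
Ef(x)=\frac{\int_{\partial Z}k(x,\xi)f(\xi)\,d\pi(\xi)}{\int_{\partial Z}k(x,\xi)\,d\pi(\xi)},\qquad x\in\oX\setminus\partial Z,
\end{equation}
defines a bounded linear operator $E:\Bb\to N^{1,p}(X_\eps,\mu_\beta)$ with $T_ZT_XEf=f$.
\end{itemize}
\end{thm}

Condition~\eqref{eq:TZ} determines $T_Zu$, and it is how the trace is defined in~\cite{KLS}. Our goal is the next theorem, which is \cite[Theorem~1.3]{KLS} except that Claim~(2) is stated there only for $G_1=G_2$.

\begin{thm}\label{thm:main}
In the above setting the following hold.
\begin{enumerate}
\item Given $f\in\Bb$ and $G\in L^{p'}(Z,\nu)$, there is a unique $u\in\BZ$ with $T_Zu=f$ $\pi$-a.e.\ and
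\begin{equation}\label{eq:weak}
\ET(u,v)=\int_ZGv\,d\nu\qquad\text{for all }v\in\BZ\text{ with }T_Zv=0\ \ \pi\text{-a.e.}
\end{equation}
We call $u$ the solution with data $(f,G)$.
\item Let $u_1,u_2$ be the solutions with data $(f_1,G_1)$, $(f_2,G_2)$. If $f_1\le f_2$ $\pi$-a.e.\ and $G_1\le G_2$ $\nu$-a.e., then $u_1\le u_2$ $\nu$-a.e.
\item If $f_k\to f$ in $\Bb$ and $G_k\to G$ in $L^{p'}(Z,\nu)$, then the solutions with data $(f_k,G_k)$ converge in $\BZ$ to the solution with data $(f,G)$.
\end{enumerate}
\end{thm}

The proof in~\cite{KLS} has three layers. Traces at $\partial Z$ are obtained from the trace and extension theorems for uniform domains~\cite{Maly,GS}, density of Lipschitz functions, and chains of balls along uniform curves. Existence uses capacities, a Maz'ya inequality, reflexivity and Mazur's lemma. Stability uses separate estimates for $f$ and for $G$, each split into the cases $p\ge2$ and $p<2$.

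None of these is needed here. Formula~\eqref{eq:E} requires no covering or partition of unity, and its estimates reduce to Tonelli's theorem and the two integrals in~\eqref{eq:annuli}. Traces need only be controlled in $L^p(\partial Z,\pi)$, which already gives coercivity. Claims~(1) and~(3) then come from the single Lemma~\ref{lem:min}, and Claim~(2) from one test function. Apart from textbook facts, we quote only Theorem~\ref{thm:BBS}. That result underlies the definition of $\ET$, is also the starting point of~\cite{KLS}, and involves neither $\partial Z$ nor $\pi$. We do not reprove the other results of~\cite{KLS}, such as the finer properties of traces, the quantitative stability estimates, or regularity.

The ingredients have clear predecessors. Trace and extension theorems for Besov spaces on regular subsets are due to Jonsson and Wallin~\cite{JW}, with metric versions in~\cite{Marcos,SS}. The closest to Theorem~\ref{thm:trace}(ii) are the Whitney-type extensions of Marcos~\cite{Marcos}, Mal\'y~\cite{Maly}, and Gibara and Shanmugalingam~\cite{GS}; we check the boundary values as in~\cite{JW,Marcos}. The idea of replacing a Whitney covering by an integral against a doubling measure appears in Gudayol~\cite{Gu} for subsets of $\R^n$. For Lipschitz extensions in metric spaces it appears in Brudnyi and Brudnyi~\cite{BrBr}, and in Bru\`e, Di Marino and Stra~\cite{BDS}, whose kernels are of the same type as ours. Lemma~\ref{lem:min} is the classical uniform convexity argument~\cite{Cl}, and deducing stability from it is standard in optimization~\cite{DZ}. Our contribution is the short, complete route to Theorem~\ref{thm:main} that these ideas give.

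Section~2 contains the definitions, and Theorem~\ref{thm:trace} is proved in Section~3. Claims~(1) and~(2) of Theorem~\ref{thm:main} are proved in Section~4, and Claim~(3) in Section~5.

\section{Preliminaries}

The constants $c$, $C$ and those implicit in $\lesssim$ and $\simeq$ may depend on the spaces, measures and exponents, but not on functions, points or radii.

\subsection{Metric and measure-theoretic notions}

Balls are open, and we abbreviate $B_{x,y}=B(x,d(x,y))$. For a measure $m$ on a metric space $W$ and $0<t<1$, the Besov space $B^t_{p,p}(W,m)$ has the norm $\|u\|_{L^p(m)}+[u]_{t,m}$, where
\[
[u]_{t,m}^p=\iint_{x\ne y}\frac{|u(x)-u(y)|^p}{d(x,y)^{tp}\,m(B_{x,y})}\,dm(y)\,dm(x).
\]
If $m$ is doubling for balls centered at $\xi$, then $1/m(B_{\xi,x})$ has integral at most $C$ over each annulus $\{\rho\le d(x,\xi)<2\rho\}$. Summing over dyadic annuli gives, for fixed $a>0$ and all $r>0$,
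\begin{equation}\label{eq:annuli}
\int_{0<d(x,\xi)<r}\frac{d(x,\xi)^a}{m(B_{\xi,x})}\,dm(x)\lesssim r^a,
\qquad
\int_{d(x,\xi)\ge r}\frac{d(x,\xi)^{-a}}{m(B_{\xi,x})}\,dm(x)\lesssim r^{-a}.
\end{equation}

In our setting $\overline Z$ is compact, and $\partial Z$ is nonempty and closed because $Z$ is non-complete and locally compact. By~\eqref{eq:codim0}, $\pi$ is a finite doubling measure on $\partial Z$. In particular, it satisfies the Lebesgue differentiation theorem \cite[Section~3.4]{HKST}.

\subsection{The hyperbolic filling}

Let $(X_\eps,d_\eps,\mu_\beta)$ be the uniformized hyperbolic filling of $(\overline Z,d,\nu)$ from~\cite{BBS}, with $\beta=\eps p(1-\theta)$, and write $\mu=\mu_\beta$. This is a locally finite metric graph, and on each edge $\mu$ is comparable to length. The Newton--Sobolev space $\Nn=N^{1,p}(X_\eps,\mu)$ consists of the continuous functions $w$ on $X_\eps$ that are absolutely continuous on each edge and satisfy
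\[
\|w\|_\Nn:=\|w\|_{L^p(\mu)}+\|\nabla w\|_{L^p(\mu)}<\infty.
\]
Here $\nabla w$ is the derivative with respect to arc length, each edge having a fixed orientation. The space $\Nn$ is a Banach space.

\begin{thm}[{\cite[Theorem~1.1 and Sections~4, 10--12]{BBS}}]\label{thm:BBS}
The filling has the following properties.
\begin{enumerate}
\item Its completion $\oX$ is compact, and $\oX\setminus X_\eps$ is identified with $\overline Z$ by a biLipschitz map.
\item The measure $\mu$, extended by zero to $\oX$, is doubling and supports a $(1,1)$-Poincar\'e inequality. Moreover, $\mu(B(z,r))\simeq r^{p(1-\theta)}\nu(B(z,r))$ for $z\in\overline Z$ and $0<r\le2\diam Z$.
\item There is a bounded linear surjection $T_X:\Nn\to\BZ$ such that, for each $w\in\Nn$,
\begin{equation}\label{eq:TX}
\lim_{r\to0^+}\fint_{B(z,r)}|w-T_Xw(z)|\,d\mu=0\qquad\text{for $\nu$-a.e.\ }z\in\overline Z.
\end{equation}
\end{enumerate}
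\end{thm}

By the standard self-improvement of Poincar\'e inequalities \cite[Theorem~5.1]{HaK}, part~(2) gives
\begin{equation}\label{eq:PI}
\Big\|w-\fint_{X_\eps}w\,d\mu\Big\|_\Nn\lesssim\|\nabla w\|_{L^p(\mu)}\qquad\text{for }w\in\Nn.
\end{equation}

\subsection{Standing assumptions and the form $\ET$}

We keep the assumptions of the introduction throughout. By doubling, a biLipschitz change of metric preserves \eqref{eq:codim0}, \eqref{eq:TZ} and the Besov spaces. We may therefore write $d$ for $d_\eps$ and take all balls in $\oX$. Then
\begin{equation}\label{eq:codim}
\pi(B(\xi,r))\simeq r^{-\sigma}\nu(B(\xi,r))\simeq r^{sp-p}\mu(B(\xi,r))
\qquad\text{for }\xi\in\partial Z,\ 0<r\le2\diam\oX.
\end{equation}
The larger range of radii is harmless, since all three terms are comparable to $1$ when $r\ge\diam Z$.

\begin{defn}\label{def:ET}
Let $\Phi(t)=|t|^{p-2}t$, with $\Phi(0)=0$. The \emph{$p$-harmonic extension} of $u\in\BZ$ is the function $\overline u\in\Nn$ such that $T_X\overline u=u$ and $\int_{X_\eps}\Phi(\nabla\overline u)\nabla\varphi\,d\mu=0$ for all $\varphi\in\ker T_X$. For $u,v\in\BZ$ we set
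\[
\ET(u,v)=\int_{X_\eps}\Phi(\nabla\overline u)\,\nabla\overline v\,d\mu.
\]
\end{defn}

Existence and uniqueness of $\overline u$ are well known, and will also follow from Lemma~\ref{lem:min}.

\section{Traces and extensions at $\partial Z$}

In this section we prove Theorem~\ref{thm:trace}.

\begin{proof}[Proof of Theorem~\ref{thm:trace}(i)]
For $\xi\in\partial Z$ and $j\ge0$, let $r_j=2^{1-j}\diam Z$ and $B_j=B(\xi,r_j)$, and put
\[
u_j(\xi)=\fint_{B_j}u\,d\nu,\qquad
\omega_j(\xi)=\fint_{B_j}\fint_{B_j}|u(x)-u(y)|\,d\nu(y)\,d\nu(x).
\]
Let $g(x)$ be the $y$-integral in the definition of $[u]_{\theta,\nu}^p$, so that $\int_Zg\,d\nu=[u]_{\theta,\nu}^p$. For $x,y\in B_j\cap Z$ we have $d(x,y)^{\theta p}\nu(B_{x,y})\lesssim r_j^{\theta p}\nu(B_j)$. Hence Jensen's inequality and~\eqref{eq:codim} give
\[
\omega_j(\xi)^p\lesssim\frac{r_j^{\theta p}}{\nu(B_j)}\int_{B_j}g\,d\nu
\simeq\frac{r_j^{sp}}{\pi(B_j)}\int_{B_j}g\,d\nu.
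\]
If $x\in B_j$, then $B(x,r_j)\subset B(\xi,2r_j)$, so $\pi(B(x,r_j))\lesssim\pi(B_j)$. Thus, by Tonelli's theorem,
\[
\int_{\partial Z}\omega_j^p\,d\pi\lesssim r_j^{sp}\int_Zg(x)\int_{B(x,r_j)}\frac{d\pi(\xi)}{\pi(B(\xi,r_j))}\,d\nu(x)\lesssim r_j^{sp}[u]_{\theta,\nu}^p.
\]
Since $s>0$, the sum $\omega=\sum_j\omega_j$ satisfies $\|\omega\|_{L^p(\pi)}\lesssim[u]_{\theta,\nu}$.

By doubling, $|u_{j+1}-u_j|\lesssim\omega_j$. So $T_Zu=\lim_ju_j$ exists wherever $\omega<\infty$, and $|T_Zu|\lesssim|u_0|+\omega$ with $u_0=\fint_Zu\,d\nu$. Therefore $T_Z$ is linear and bounded into $L^p(\pi)$. At the same points,
\[
\fint_{B_j}|u-T_Zu(\xi)|\,d\nu\le\omega_j(\xi)+|u_j(\xi)-T_Zu(\xi)|\to0,
\]
and \eqref{eq:TZ} follows by doubling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}(ii)]
For $x\in\oX\setminus\partial Z$, let $K(x)$ be the denominator in~\eqref{eq:E} and let $D_x=B(x,3\delta(x))\cap\partial Z$. Choose $\xi_0\in\partial Z$ nearest to $x$. Then $D_x\subset B(\xi_0,4\delta(x))$, and on $\partial Z$ we have
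\[
\tfrac12\delta(x)\chi_{B(\xi_0,\delta(x)/2)}\le k(x,\cdot)\le\delta(x)\chi_{D_x}.
\]
As $\pi$ is doubling, it follows that $K(x)\simeq\delta(x)\pi(D_x)$ and that
\begin{equation}\label{eq:Dx}
\delta(x)\le d(x,\xi)<3\delta(x)\quad\text{and}\quad\pi(D_x)\simeq\pi(B_{\xi,x})\qquad\text{for }\xi\in D_x.
\end{equation}
In particular, for every $b\in\R$,
\begin{equation}\label{eq:avg}
|Ef(x)-b|\lesssim\fint_{D_x}|f-b|\,d\pi.
\end{equation}

\emph{The gradient.} The kernel $k$ is $3$-Lipschitz in $x$, so $Ef$ is locally Lipschitz on $\oX\setminus\partial Z$. If $d(x,y)<\delta(x)/3$, then $k(y,\cdot)$ also vanishes on $\partial Z\setminus D_x$, and so
\[
K(y)\big(Ef(y)-Ef(x)\big)=\int_{D_x}\big(k(y,\xi)-k(x,\xi)\big)\big(f(\xi)-Ef(x)\big)\,d\pi(\xi).
\]
Divide by $d(x,y)$, let $y\to x$ along an edge, and use~\eqref{eq:avg} with $b=f(\xi)$. By Jensen's inequality,
\[
|\nabla Ef(x)|^p\lesssim\frac{1}{\delta(x)^p\,\pi(D_x)^2}\int_{D_x}\int_{D_x}|f(\xi)-f(\eta)|^p\,d\pi(\eta)\,d\pi(\xi)
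\qquad\text{for $\mu$-a.e.\ }x.
\]
For $\xi,\eta\in D_x$ we have $d(\xi,\eta)\le6d(x,\xi)$. Hence, by \eqref{eq:Dx} and~\eqref{eq:codim},
\[
\pi(D_x)\gtrsim\pi(B_{\xi,\eta})\qquad\text{and}\qquad\delta(x)^p\pi(D_x)\simeq d(x,\xi)^{sp}\mu(B_{\xi,x}).
\]
Tonelli's theorem and the second estimate in~\eqref{eq:annuli} now give
\[
\int_{X_\eps}|\nabla Ef|^p\,d\mu\lesssim\iint_{\xi\ne\eta}\frac{|f(\xi)-f(\eta)|^p}{\pi(B_{\xi,\eta})}
\int_{d(x,\xi)\ge d(\xi,\eta)/6}\frac{d(x,\xi)^{-sp}}{\mu(B_{\xi,x})}\,d\mu(x)\,d\pi(\eta)\,d\pi(\xi)
\lesssim[f]_{s,\pi}^p.
\]

\emph{The $L^p$-norm and the boundary values.} Let $(m,a)$ be $(\mu,p-sp)$ or $(\nu,\sigma)$; in both cases $a>0$ and $m(\partial Z)=0$. Let $\zeta\in\partial Z$ and $r>0$. If $x\in B(\zeta,r)$ and $\xi\in D_x$, then $d(x,\xi)<3r$ and $\xi\in B(\zeta,4r)$. So for measurable $h\ge0$, by \eqref{eq:Dx}, \eqref{eq:codim} and the first estimate in~\eqref{eq:annuli},
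\begin{equation}\label{eq:sweep}
\begin{split}
\int_{B(\zeta,r)}\fint_{D_x}h\,d\pi\,dm(x)
&\lesssim\int_{B(\zeta,4r)}h(\xi)\int_{B(\xi,3r)}\frac{d(x,\xi)^a}{m(B_{\xi,x})}\,dm(x)\,d\pi(\xi)\\
&\lesssim r^a\int_{B(\zeta,4r)}h\,d\pi.
\end{split}
\end{equation}
First take $m=\mu$, $h=|f|^p$ and $r=2\diam\oX$. With \eqref{eq:avg} and Jensen's inequality, this yields $\|Ef\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\pi)}$. Thus $E$ is bounded into $\Nn$. Since $Ef$ is continuous at each point of $Z$, \eqref{eq:TX} shows that $T_XEf=Ef|_Z$.

Next take $m=\nu$ and $h=|f-f(\zeta)|$, and divide by $\nu(B(\zeta,r))\simeq r^\sigma\pi(B(\zeta,4r))$. By~\eqref{eq:avg},
\[
\fint_{B(\zeta,r)}|Ef-f(\zeta)|\,d\nu\lesssim\fint_{B(\zeta,4r)}|f-f(\zeta)|\,d\pi.
\]
The right-hand side tends to $0$ as $r\to0^+$ at each Lebesgue point $\zeta$ of $f$. Hence $T_ZT_XEf=f$.
\end{proof}

\section{Existence, uniqueness and comparison}

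Let $S=T_ZT_X:\Nn\to L^p(\pi)$ and $\Nn_0=\ker S$. By Theorem~\ref{thm:trace}, $\Nn_0$ is closed, and the functions $w\in\Nn$ with $Sw=f$ form the set $Ef+\Nn_0$. If $\varphi\in\Nn_0$ has $\mu$-average $b$, then~\eqref{eq:PI} gives
\[
|b|\,\pi(\partial Z)^{1/p}=\|S(\varphi-b)\|_{L^p(\pi)}\lesssim\|\varphi-b\|_\Nn\lesssim\|\nabla\varphi\|_{L^p(\mu)}.
\]
Therefore
\begin{equation}\label{eq:Fr}
\|\varphi\|_\Nn\lesssim\|\nabla\varphi\|_{L^p(\mu)}\qquad\text{for }\varphi\in\Nn_0.
\end{equation}
For $G\in L^{p'}(\nu)$ and $w\in\Nn$, define
\[
I_G(w)=\int_{X_\eps}|\nabla w|^p\,d\mu-p\int_ZG\,T_Xw\,d\nu.
\]
The map $(w,G)\mapsto I_G(w)$ is Lipschitz on bounded subsets of $\Nn\times L^{p'}(\nu)$. For $h\in\Nn$, applying \eqref{eq:Fr} to $w-h$ gives
\begin{equation}\label{eq:coercive}
I_G(w)\ge c\|w\|_\Nn^p-C\|h\|_\Nn^p-C\|G\|_{L^{p'}(\nu)}\|w\|_\Nn\qquad\text{for }w\in h+\Nn_0.
\end{equation}

\begin{lem}\label{lem:min}
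Let $V$ be a closed subspace of $\Nn_0$, and let $h\in\Nn$ and $G\in L^{p'}(\nu)$. Then $I_G$ has a unique minimizer $w$ in $h+V$, and every minimizing sequence converges to $w$ in $\Nn$. Moreover, $w$ is the only element of $h+V$ satisfying
\begin{equation}\label{eq:EL}
\int_{X_\eps}\Phi(\nabla w)\nabla\varphi\,d\mu=\int_ZG\,T_X\varphi\,d\nu\qquad\text{for all }\varphi\in V.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:coercive}, the infimum $I$ of $I_G$ over $h+V$ is finite, and any minimizing sequence $(w_k)_k$ is bounded. The function $\Delta(a,b)=|a|^p+|b|^p-2|\frac{a+b}2|^p$ on $\R^2$ is nonnegative, and vanishes only when $a=b$. Hence for each $\eta>0$ there is $C_\eta$ such that
\[
|a-b|^p\le\eta\,(|a|^p+|b|^p)+C_\eta\,\Delta(a,b).
\]
Indeed, by homogeneity we may assume that $|a|^p+|b|^p=1$, and $\Delta$ is bounded away from zero on the compact part of this curve where $|a-b|^p\ge\eta$. Take $a=\nabla w_j$ and $b=\nabla w_k$, and integrate. Since
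\[
\int_{X_\eps}\Delta(\nabla w_j,\nabla w_k)\,d\mu=I_G(w_j)+I_G(w_k)-2I_G\big(\tfrac{w_j+w_k}2\big)\le I_G(w_j)+I_G(w_k)-2I\to0
\]
as $j,k\to\infty$, and $\eta$ is arbitrary, we get $\|\nabla(w_j-w_k)\|_{L^p(\mu)}\to0$. By~\eqref{eq:Fr}, $(w_k)_k$ converges in $\Nn$, and its limit is a minimizer. Alternating between two minimizers gives a minimizing sequence, so the minimizer is unique. Finally, $t\mapsto I_G(w+t\varphi)$ is convex and differentiable, and \eqref{eq:EL} says that its derivative at $0$ vanishes for every $\varphi\in V$. So \eqref{eq:EL} is equivalent to minimality.
\end{proof}

As $T_X$ is onto, the case $V=\ker T_X$, $G=0$ gives the existence and uniqueness of $p$-harmonic extensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $w$ be the minimizer of $I_G$ in $Ef+\Nn_0$, and let $u\in\BZ$. For $\varphi\in\Nn$ and $v=T_X\varphi$ we have $\varphi-\overline v\in\ker T_X$, and so
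\[
\ET(u,v)=\int_{X_\eps}\Phi(\nabla\overline u)\nabla\varphi\,d\mu.
\]
Since $T_X$ maps $\Nn_0$ onto $\ker T_Z$, it follows that $u$ is a solution with data $(f,G)$ if and only if $\overline u$ lies in $Ef+\Nn_0$ and satisfies \eqref{eq:EL} with $V=\Nn_0$. By Lemma~\ref{lem:min}, this means that $\overline u=w$. Testing \eqref{eq:EL} with $\varphi\in\ker T_X$ shows that $w$ is the $p$-harmonic extension of $T_Xw$. Hence $u=T_Xw$ is a solution, and it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $w_i=\overline u_i$ and $\varphi=(w_1-w_2)_+\in\Nn$. Because $t\mapsto t_+$ is $1$-Lipschitz, \eqref{eq:TX} and \eqref{eq:TZ} show that $T_X\varphi=(u_1-u_2)_+$ and $S\varphi=(f_1-f_2)_+=0$. We may therefore test \eqref{eq:EL} for $w_1$ and $w_2$ with $\varphi$, and subtract:
\[
\int_{\{w_1>w_2\}}\big(\Phi(\nabla w_1)-\Phi(\nabla w_2)\big)(\nabla w_1-\nabla w_2)\,d\mu=\int_Z(G_1-G_2)(u_1-u_2)_+\,d\nu\le0.
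\]
As $\Phi$ is strictly increasing, $\nabla\varphi=0$ $\mu$-a.e. By~\eqref{eq:Fr}, $\varphi=0$, and so $(u_1-u_2)_+=0$ $\nu$-a.e.
\end{proof}

\section{Stability}

It remains to observe that the perturbed minimizers, once their boundary values are corrected, form a minimizing sequence for the limit problem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $w_k$ minimize $I_{G_k}$ in $Ef_k+\Nn_0$, and let $w$ minimize $I_G$ in $Ef+\Nn_0$. Since $I_{G_k}(w_k)\le I_{G_k}(Ef_k)$, estimate \eqref{eq:coercive} with $h=Ef_k$ shows that $(w_k)_k$ is bounded in $\Nn$. Put $e_k=E(f_k-f)$. Then $e_k\to0$ in $\Nn$, while $w_k-e_k\in Ef+\Nn_0$ and $w+e_k\in Ef_k+\Nn_0$. As the energy is Lipschitz on bounded sets,
\[
I_G(w_k-e_k)=I_{G_k}(w_k)+o(1)\le I_{G_k}(w+e_k)+o(1)=I_G(w)+o(1).
\]
By Lemma~\ref{lem:min}, $w_k-e_k\to w$, and hence $w_k\to w$ in $\Nn$. The solutions $T_Xw_k$ therefore converge in $\BZ$ to the solution $T_Xw$.
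\end{proof}

\end{document}
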